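\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
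\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Restriction theorems without an Iwasawa decomposition]{Restriction theorems for symmetric superspaces without an Iwasawa decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\fk\oplus\p$ be the decomposition of a basic classical Lie superalgebra under an involution $\theta$ that preserves the invariant form. The algebra $P(\p)^\fk$ of invariant polynomials is known when $\theta$ admits an Iwasawa decomposition. We determine it for every $\theta$. Restriction to the centralizer in $\p$ of a Cartan subspace $\fa$ is injective, and its image is cut out by conditions of rank one. This part holds for all automorphisms of finite order. Restriction to $\fa$ has the image predicted by the Iwasawa case, and a nilpotent kernel which we compute. We also find generators in the family left open by Reif, Sahi and Serganova, and we decide for every $\theta$ whether $P(\g)^\g$ maps onto $P(\p)^\fk$.
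\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Chevalley restriction theorem for symmetric pairs of complex Lie superalgebras. Let $\g$ be one of $\gl(m|n)$, $\fsl(m|n)$ with $m\ne n$, $\psl(n|n)$ with $n\ge2$, $\osp(m|2n)$, $D(2,1,\tau)$, $G_3$ and $F_4$. Fix a nondegenerate even invariant form on $\g$ and an involution $\theta$ preserving it. Write $\g=\fk\oplus\p$ for the eigenspace decomposition and choose a Cartan subspace $\fa\subset\p_{\bar0}$. Restriction of polynomials gives maps
\[
P(\g)^\g\xrightarrow{\ R_\theta\ }P(\p)^\fk\xrightarrow{\ C_\theta\ }P(\fa).
\]
The centralizer of $\fa$ in $\p$ has the form $\fc=\fa\oplus\fs$ with $\fs$ purely odd, and $\theta$ is called an \emph{Iwasawa involution} if $\fs=0$. Under this hypothesis Alldridge, Hilgert and Zirnbauer \cite{AHZ} and Reif, Sahi and Serganova \cite{RSS} proved that $C_\theta$ is injective and found its image.

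The hypothesis excludes many pairs. For example, it fails for $\fk=\gl(m_1|n_1)\oplus\gl(m_2|n_2)$ whenever $(m_1-m_2)(n_1-n_2)<0$. Theorem A below removes it, and Theorem B describes $P(\p)^\fk$ explicitly in all the new cases. In \cite{RSS} generators are listed for all Iwasawa involutions outside one family, and Theorem C supplies the missing ones. Theorem D determines when $R_\theta$ is surjective.

To state the results we need two algebras. Let $W$ be the Weyl group of the roots of $\fa$ in $\g_{\bar0}$. A root $\alpha$ of $\fa$ in $\g$ is \emph{singular} if none of its multiples occurs in $\g_{\bar0}$. Its multiplicity is then of the form $(0|2k_\alpha)$. As in \cite{RSS}, put
\[
I_\theta(\fa^*)=\{f\in P(\fa)^W : D_{h_\alpha}^kf\in\langle\alpha\rangle\text{ for singular $\alpha$ and }k=1,3,\dots,2k_\alpha-1\},
\]
where $D_{h_\alpha}$ is the derivative along the vector $h_\alpha\in\fa$ dual to $\alpha$. Next, let $K$ be the connected algebraic supergroup of automorphisms of $\g$ with Lie superalgebra $\ad\fk$, and let $N$ be the normalizer of $\fa$ in $K$. For $\fb\subset\fa$, a superscript $\fb$ denotes a centralizer. Put
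\[
I_\theta(\fc^*)=\{f\in P(\fc)^N : f\text{ extends to }P(\p^\fb)^{\fk^\fb}\text{ for every root hyperplane }\fb=\ker\alpha\}.
\]
Each of the pairs $(\g^\fb,\fk^\fb)$ has a restricted root system of rank one.

\begin{thmA}
Let $\theta$ be any involution of $\g$ preserving the form, and let $\dim\fs=(0|2d)$.
\begin{enumerate}
\item Restriction to $\fc$ is an isomorphism $P(\p)^\fk\to I_\theta(\fc^*)$.
\item The image of $C_\theta$ is $I_\theta(\fa^*)$.
\item The kernel $\cN$ of $C_\theta$ is the nilradical of $P(\p)^\fk$. It satisfies $\cN^d\ne0$ and $\cN^{d+1}=0$.
\end{enumerate}
\end{thmA}

The proof of (1) is free of cases and applies to every automorphism of finite order. For the rest we treat only involutions, and we use their classification (\cite{Sa}, \cite[Sec.~5 and Appendix]{Sh}). Those which are not Iwasawa are as follows.
\begin{enumerate}
\item[(I)] $\g$ is $\gl$, $\fsl$ or $\psl$ of $U\oplus V$, where $\dim U=(m|n+b)$ and $\dim V=(m+a|n)$.
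\item[(II)] $\g=\osp(U\oplus V)$, where $U\perp V$, $\dim U=(m|2n+2b)$ and $\dim V=(m+a|2n)$.
\item[(III)] $\g=G_3$ and $\fk=\osp(3|2)\oplus\fsl_2$.
\item[(IV)] $\g$ is $D(2,1,\tau)$, $G_3$ or $F_4$, and $\fk=\g_{\bar0}$.
\end{enumerate}
In (I) and (II) we have $m,n\ge0$ and $a,b\ge1$, and $\theta$ is conjugation by $1_U\oplus(-1_V)$. When the centre of a general linear superalgebra is a direct summand, one may also change the sign of $\theta$ on it. This adds or removes one free variable, and we ignore it.

Set $\kappa=1$ in (I) and $\kappa=2$ in (II). Let $\Lambda=\C[p_1,p_2,\dots]$ be the algebra of symmetric functions. Let $J_\lambda\in\Lambda$ be the Jack function with parameter $\kappa$, that is, the Schur function or the zonal function. Define $\Phi:\Lambda\to P(\p)^\fk$ by
\[
\Phi(p_k)=\phi_k,\qquad \phi_k(X)=\tfrac12\str X^{2k}.
\]
Finally, let $\cH(m|n)$ be the set of partitions with $\lambda_{m+1}\le n$.

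\begin{thmB}
If $\theta$ is not an Iwasawa involution, then $P(\p)^\fk$ is as follows. Here $q_i$ has degree $i$.
\begin{enumerate}
\item In \textup{(I)} and \textup{(II)}, apart from the case \textup{(2)}, it is generated by the $\phi_k$. The elements
\[
\Phi(J_\lambda),\qquad\lambda\in\cH(m|n+b)\cap\cH(m+a|n),
\]
form a basis, and all other $\Phi(J_\lambda)$ vanish. The basis elements with $\lambda\notin\cH(m|n)$ span $\cN$.
\item If $\g=\psl(a|a)$ and $\fk=\g_{\bar0}$, this basis must be enlarged by one element of degree $a^2$ for each positive or negative divisor of $a$.
\item In \textup{(III)} it is $\C[q_2,q_6,q_8]/\langle q_8^2\rangle$, and $\cN=\langle q_8\rangle$.
\item In \textup{(IV)} it is, for $D(2,1,\tau)$, $G_3$ and $F_4$ respectively,
\[
\C[q_2]/\langle q_2^5\rangle,\qquad
\C[q_2,q_6]/\langle q_2^2q_6,\ q_6^2-q_2^6\rangle,\qquad
\C[q_2,q_8]/\langle q_2q_8,\ q_8^2-q_2^8\rangle .
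\]
\end{enumerate}
\end{thmB}

The Iwasawa family without known generators is
\begin{equation}\label{eq:family}
\g=\osp(2m|4n+2b),\qquad\fk=\osp(m|2n)\oplus\osp(m|2n+2b),\qquad m\ge1,\quad n,b\ge0.
\end{equation}
Here $\fa$ has coordinates $\eps_1,\dots,\eps_m,\delta_1,\dots,\delta_n$, and $I_\theta(\fa^*)=I_1\oplus I_2$, where $I_1$ is even and $I_2$ is odd in $\eps_1$. The algebra $I_1$ is generated by the deformed Newton sums $\sum\eps_i^{2k}-2\sum\delta_j^{2k}$. Generators of the $I_1$-module $I_2$ are left undetermined in \cite[Sec.~6.4]{RSS}. Let
\[
E(t)=\prod_{i=1}^m(t-\eps_i^2)\Big/\prod_{j=1}^n(t-\delta_j^2)^2,
\]
expanded at $t=\infty$. For a partition $\mu$ with at most $n$ parts, let $G_\mu$ be the coefficient of $(t_1\cdots t_n)^{-1}$ in
\[
\prod_{k<l}(t_k-t_l)^4\ \prod_{k=1}^nt_k^{\mu_k+2b+2}E(t_k).
\]

\begin{thmC}
For the pairs \eqref{eq:family}, the elements
\[
\left(\frac{\eps_1\cdots\eps_m}{\delta_1^2\cdots\delta_n^2}\right)^{2b+1}G_\mu
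\]
are polynomials. They form a basis of $I_2$ over the algebra generated by the first $m$ deformed Newton sums. In particular they generate $I_2$ over $I_1$.
\end{thmC}

\begin{thmD}
Let $\theta$ be any involution preserving the form. Then $R_\theta$ fails to be surjective exactly in the following cases:
\begin{enumerate}
\item the pairs \eqref{eq:family} with $n\ge1$;
\item the pair $(F_4,\mathfrak{gosp}(2|4))$;
\item $\g=\psl(U\oplus V)$, where $\theta$ is conjugation by $1_U\oplus(-1_V)$ and both $U$ and $V$ have total dimension at least $2$.
\end{enumerate}
\end{thmD}

Passing to associated graded algebras as in \cite[Sec.~2.2]{RSS}, one obtains the following consequence. If $\theta$ is not Iwasawa and $\g\ne\psl(n|n)$, then the centre of $U(\g)$ maps onto the algebra $(U(\g)/U(\g)\fk)^\fk$ of invariant differential operators. That algebra is therefore commutative.

For Iwasawa involutions, Theorem A(2) is the theorem of \cite{AHZ,RSS}, and we quote it. Most Iwasawa cases of Theorem D are likewise taken from \cite[Theorem B]{RSS}. Our list corrects the one given there in three places. The pair $(D(2,1,\tau),\osp(2|2)\oplus\so(2))$ is not an exception, the pairs \eqref{eq:family} with $n=0$ are not exceptions, and case (3) has to be added. The recent Harish-Chandra isomorphism of Reif, Sahi, Serganova and Sherman \cite{RSSS} also assumes an Iwasawa decomposition. The failure of that decomposition was analysed by Sherman \cite{Sh}.

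Restriction to rank one is used in \cite{RSS,RSSS} to derive invariance conditions. Our proof that rank one conditions suffice is a slice argument in the spirit of Luna and Richardson \cite{LR}. The classical families rest on super Howe duality and on the work of Sergeev and Veselov \cite{SV1,SV2}. For $\gl$ and $\osp$ with $m=n=0$, Theorem B(1) is classical skew invariant theory \cite{H}. The definition of $G_\mu$ is suggested by the integral formulas for Jack polynomials in \cite{MY}.

Section 2 collects the facts that we need. Section 3 proves Theorem A(1). Section 4 goes through the cases (I)--(IV) and completes the proofs of Theorems A and B. Theorems C and D are proved in Sections 5 and 6. The appendix contains the numerical data used for $G_3$ and $F_4$.

\section{Symmetric pairs and their invariants}

\subsection{The centralizer of a Cartan subspace}\label{sec:centralizer}
Let $\fm=\fk^\fa$. The space $[\fm_{\bar1},\fs]$ lies in $\fa$ and is orthogonal to $\fa$, so it is zero. Hence
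\[
P(\fc)^\fm=P(\fa)\otimes A,\qquad A:=P(\fs)^{\fm_{\bar0}}.
\]
The invariant form is symplectic on $\fs$. It defines an $N$-invariant element $\omega\in A_2$ with $\omega^d\ne0$. A Cartan subalgebra $\h\supset\fa$ lies in $\fa\oplus\fm_{\bar0}$ and is its own centralizer in $\g$, so $A_1=0$. The augmentation ideal of $A$ therefore satisfies $A_+^{d+1}=0$.

\subsection{Invariants of $\g$}\label{sec:sergeev}
Let $\g\ne\psl(n|n)$. By Sergeev \cite{Se1}, restriction identifies $P(\g)^\g$ with the algebra $I(\h^*)$ of Weyl group invariant polynomials $f$ on $\h$ such that $D_{h_\alpha}f\in\langle\alpha\rangle$ for all isotropic roots $\alpha$. This algebra contains the invariant quadratic form. Since $h_\alpha\in\ker\alpha$, it also contains every Weyl group invariant that vanishes on all isotropic root hyperplanes. The invariant polynomials on $\fsl(n|n)$ are generated by the $\str X^k$ \cite[0.6.2]{Se1}.

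\subsection{Deformed Newton sums}\label{sec:SV}
For $\kappa\in\{1,2\}$ let
\[
\Lambda_{m,n}=\{f\in\C[x_1,\dots,x_m,y_1,\dots,y_n]^{S_m\times S_n}:(\kappa\partial_{x_i}+\partial_{y_j})f\in\langle x_i-y_j\rangle\text{ for all }i,j\}.
\]
Define $\varphi_{m,n}:\Lambda\to\Lambda_{m,n}$ by $p_k\mapsto\sum x_i^k-\kappa\sum y_j^k$. Leading monomials are always taken in the lexicographic order with $x_1>\dots>x_m>y_1>\dots>y_n$.

\begin{proposition}[{\cite[Thm.~2]{SV1}, \cite[Thm.~2 and its proof]{SV2}}]\label{prop:SV}
The map $\varphi_{m,n}$ is surjective, and its kernel is spanned by the $J_\lambda$ with $\lambda\notin\cH(m|n)$. For $\lambda\in\cH(m|n)$, the leading monomial of $\varphi_{m,n}(J_\lambda)$ is
\[
\prod_{i=1}^m x_i^{\lambda_i}\prod_{j=1}^ny_j^{\max(\lambda_j'-m,0)}.
\]
\end{proposition}

These monomials are distinct, so they are all the leading monomials of $\Lambda_{m,n}$. In each of them, the exponent of $x_m$ is at least the number of variables $y_j$ that occur.

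\section{Restriction to the centralizer of the Cartan subspace}

In this section $\theta$ may be any automorphism of finite order $\ell\ge1$. We let $\fk$ be its fixed subalgebra, $\p$ its $e^{2\pi i/\ell}$-eigenspace, and $\fa\subset\p_{\bar0}$ a maximal subspace of commuting semisimple elements. The definitions of $\fc=\p^\fa$, $K$, $N$ and $I_\theta(\fc^*)$ are unchanged, although $\fc_{\bar0}$ may now be larger than $\fa$. Let $W$ be the finite group through which $N$ acts on $\fa$.

We use the following results of Kostant and Rallis \cite{KR} and Vinberg \cite{V}. The semisimple part $x_s$ of $x\in\p_{\bar0}$ lies in $\p_{\bar0}$ and is $K_{\bar0}$-conjugate to an element of $\fa$. Sending $x$ to the class of this element defines a flat morphism $\pi:\p_{\bar0}\to\fa/W$.

We regard $\p$ as a supervariety. Its structure sheaf is free of finite rank over that of $\p_{\bar0}$. Thus a function vanishing on a nonempty open set is zero, and a function defined outside a closed subset of codimension at least two extends to $\p$.

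Let $\fb$ be $\fa$ or a root hyperplane. Let $\Omega_\fb\subset\p^\fb$ be the open subvariety whose points are the $x\in\p^\fb_{\bar0}$ with $\ad x$ invertible on $\g/\g^\fb$. It contains the generic points of $\fb$. Since $\ad x$ permutes the eigenspaces of $\theta$ cyclically, it induces an isomorphism
\begin{equation}\label{eq:transversal}
\ad x:\fk/\fk^\fb\longrightarrow\p/\p^\fb
\end{equation}
at every point of $\Omega_\fb$. Hence the action map $\mu_\fb:K\times\Omega_\fb\to\p$ is smooth. It is faithfully flat over its image, an open set $O_\fb$.

\begin{proposition}\label{prop:inj}
Restriction $P(\p)^\fk\to P(\fc)$ is injective.
\end{proposition}

\begin{proof}
For an invariant $F$ we have $\mu_\fa^*F=1\otimes F|_\fc$. If this is zero, then $F$ vanishes on $O_\fa$, and so $F=0$.
\end{proof}

\begin{proposition}
The image of $P(\p)^\fk$ in $P(\fc)$ is $I_\theta(\fc^*)$.
\end{proposition}

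\begin{proof}
The image is clearly contained in $I_\theta(\fc^*)$. Let $f\in I_\theta(\fc^*)$. We extend $f$ in three steps.

First let $x$ be a point of $\Omega_\fa$. Then $x_s\in\fa$ by maximality of $\fa$, and $\g^{x_s}=\g^\fa$. So $\fa$ is the set of semisimple elements of $\p_{\bar0}$ commuting with $x_s$. It follows that an element of $K_{\bar0}$ taking one point of $\Omega_\fa$ to another lies in $N$. Consider $K\times_N\Omega_\fa$, an open subvariety of a vector bundle over the smooth supervariety $K/N$ (see \cite{MZ} for such quotients). We have shown that $K\times_N\Omega_\fa\to O_\fa$ is bijective on points. It is \'etale by \eqref{eq:transversal}, because the Lie superalgebra of $N$ is $\ad\fk^\fa$. Hence it is an isomorphism, and $f$ extends to a $K$-invariant function $F$ on $O_\fa$.

Now let $\fb$ be a root hyperplane, and let $F_\fb\in P(\p^\fb)^{\fk^\fb}$ extend $f$. Let $K'\subset K$ be the connected subgroup corresponding to $\fk^\fb$. The action map $K'\times\Omega_\fa\to\p^\fb$ is smooth, and it pulls back both $F$ and $F_\fb$ to $1\otimes f$. So $F=F_\fb$ on $O_\fa\cap\p^\fb$. Therefore $\mu_\fb^*F$ agrees, where it is defined, with the regular function $1\otimes F_\fb$. Write $F=F'/\Delta$ with $F'\in P(\p)$ and $0\ne\Delta\in P(\p_{\bar0})$. Then $\mu_\fb^*\Delta$ divides $\mu_\fb^*F'$. By faithful flatness, $\Delta$ divides $F'$ on $O_\fb$. Thus $F$ is regular on $O_\fb$.

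Finally, suppose that $x\in\p_{\bar0}$ and that $x_s\in\fa$ lies on at most one root hyperplane. Then $\g^{x_s}=\g^\fb$ for one of our subspaces $\fb$, and $x\in\Omega_\fb$. So $\pi$ maps the complement of $\bigcup_\fb O_\fb$ into the image of the pairwise intersections of distinct root hyperplanes. Since $\pi$ is flat, this complement has codimension at least two. Hence $F\in P(\p)^\fk$.
\end{proof}

This proves Theorem A(1).

\section{The image and the kernel of the Chevalley restriction map}\label{sec:cases}

From now on $\theta$ is again an involution preserving the form. By Proposition \ref{prop:inj} and Section \ref{sec:centralizer}, the ideal $\cN$ embeds in $P(\fa)\otimes A_+$. So $\cN^{d+1}=0$, and $\cN$ is the nilradical because $P(\fa)$ is reduced. To finish the proofs of Theorems A and B, we compute $P(\p)^\fk$ in the cases (I)--(IV). In each case we check that the image of $C_\theta$ is $I_\theta(\fa^*)$ and that $\cN^d\ne0$. When $\fk=\g_{\bar0}$ both are immediate, since $\fa=0$ and $\omega\in\cN$.

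\subsection{Cases $\g=\gl(U\oplus V)$ and $\g=\osp(U\oplus V)$}\label{sec:classical}
The space $\p$ is the same for $\gl$, $\fsl$ and $\psl$, so we treat these together. Let $\widetilde K$ be $GL(U)\times GL(V)$ if $\kappa=1$, and $OSp(U)\times OSp(V)$ if $\kappa=2$. In the next proposition the dimensions are arbitrary.

\begin{proposition}\label{prop:group}
Let $\dim U=(m_1|\kappa n_1)$ and $\dim V=(m_2|\kappa n_2)$. Then $\Phi$ maps $\Lambda$ onto $P(\p)^{\widetilde K}$. Its kernel is spanned by the $J_\lambda$ with $\lambda\notin\cH(m_1|n_1)\cap\cH(m_2|n_2)$.
\end{proposition}

\begin{proof}
By the first fundamental theorems \cite{Se2,DLZ}, the invariant tensors of $GL$ and $OSp$ are spanned by complete contractions. The module $P(\p)$ is a direct summand of the tensor algebra of $\p^*$, and a complete contraction of copies of $X\in\p$ is, up to sign, a product of $\phi_k$'s. This gives surjectivity.

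We have $\phi_k(X)=\str Z^k$ for $Z=X^2|_U$, and $Z$ is self-adjoint if $\kappa=2$. Substitute $\str Z^k$ for $p_k$ in $J_\lambda$. The result is an invariant polynomial on $\gl(U)$, respectively on the self-adjoint operators. It is determined by its restriction to diagonal matrices. Indeed, Proposition \ref{prop:inj} applies with $\ell=1$, respectively to the Iwasawa pair $(\gl(U),\osp(U))$. This restriction is $\varphi_{m_1,n_1}(J_\lambda)$. Thus $\Phi(J_\lambda)=0$ for $\lambda\notin\cH(m_1|n_1)$, and similarly for $\lambda\notin\cH(m_2|n_2)$.

It remains to count dimensions. The Schur functor $U_\lambda$ is nonzero exactly when $\lambda\in\cH(m_1|\kappa n_1)$, and the nonzero $U_\lambda$ are simple and pairwise non-isomorphic over $\gl(U)$. By \cite[Thm.~3.2]{CW},
\[
P(\p)\cong\bigoplus_{\lambda,\mu}(U_\lambda\otimes U_\mu^*)\otimes(V_\lambda^*\otimes V_\mu)\quad(\kappa=1),\qquad
P(\p)\cong\bigoplus_\lambda U_\lambda\otimes V_\lambda\quad(\kappa=2).
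\]
In the first sum a nonzero term contains an invariant exactly when $\lambda=\mu$. In the second it does so exactly when all rows of $\lambda$ are even (\cite{LZ}; see also \cite[Prop.~4.6]{SS}). The invariant is unique up to a scalar. In both cases, therefore, $\dim P(\p)^{\widetilde K}_{2r}$ is the number of partitions of $r$ in $\cH(m_1|n_1)\cap\cH(m_2|n_2)$.
\end{proof}

We now assume (I) or (II). Write $U=U'\oplus U''$ and $V=V'\oplus V''$, where $U'$ and $V'$ have dimension $(m|\kappa n)$, $\dim U''=(0|\kappa b)$ and $\dim V''=(a|0)$. The elements of $\fa$ vanish on $U''\oplus V''$ and interchange $U'$ and $V'$ through a diagonal matrix. Its entries are $\eps_1,\dots,\eps_m,\delta_1,\dots,\delta_n$, with each $\delta_j$ repeated $\kappa$ times. Then $\fs=\p\cap\operatorname{End}(U''\oplus V'')$ and $d=ab$.

\begin{lemma}
We have $P(\p)^\fk=P(\p)^{\widetilde K}$, unless $\g=\psl(a|a)$ and $m=n=0$.
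\end{lemma}

\begin{proof}
This is clear for $\gl$ and $\fsl$. In general $\widetilde K$ acts on $P(\p)^\fk$. By Proposition \ref{prop:inj}, an element of $\widetilde K_{\bar0}$ acts trivially there if it preserves $\fc$ and acts trivially on $P(\fa)\otimes A$.

For $\psl$ with $m+n>0$, rescale a basis vector of $U'$ and the corresponding vector of $V'$ by the same factor. This one-parameter group is trivial on $\fc$. Its generator has supertrace $\pm2$, so it accounts for the missing direction in $\widetilde K$.

For $\osp$ we must account for the components of $\widetilde K$. By the skew Cauchy formula, the $Sp(2b)$-invariants in $P(\fs)=\Ext(\C^{2b}\otimes\C^a)$ form a sum of Schur functors of $\C^a$ with even rows. In these, every $SO(a)$-invariant is $O(a)$-invariant \cite{H}. Hence a reflection in $V''$ acts trivially on $P(\fa)\otimes A$. If $m>0$, the product of the reflections in corresponding even basis vectors of $U'$ and $V'$ is trivial on $\fc$. These elements generate the component group.
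\end{proof}

The singular roots are the $\pm\eps_i\pm\delta_j$, of multiplicity $(0|2)$. The roots $\eps_i$ and $\delta_j$ occur in $\g_{\bar0}$ because $a,b\ge1$. So $W$ consists of all signed permutations of the $\eps_i$ and of the $\delta_j$. Put $x_i=\eps_i^2$ and $y_j=\delta_j^2$. The quadratic form on $\fa$ is proportional to $\sum x_i-\kappa\sum y_j$. Therefore
\[
I_\theta(\fa^*)=\Lambda_{m,n},\qquad C_\theta\circ\Phi=\varphi_{m,n}.
\]
Theorem B(1), and Theorem A(2) in these cases, now follow from Propositions \ref{prop:SV} and \ref{prop:group}.

The ideal $\cN$ begins in degree $2(m+1)(n+1)$, with $f=\Phi(J_\lambda)$ for the rectangle $\lambda=((n+1)^{m+1})$. Let $\psi_k=\phi_k|_\fs$. Then $\phi_k|_\fc=\varphi_{m,n}(p_k)+\psi_k$, and $\psi_1$ is a nonzero multiple of $\omega$. Hence
\[
f|_\fc=g\psi_1+(\text{terms of degree at least $4$ on }\fs),\qquad g=\varphi_{m,n}(\partial J_\lambda/\partial p_1).
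\]
The polynomial $g$ does not depend on $a$ or $b$. For $a=b=1$ the higher terms vanish and $f|_\fc\ne0$, so $g\ne0$. For all $a,b$ we conclude that $f^d|_\fc=g^d\psi_1^d\ne0$.

\subsection{Case $\g=\psl(a|a)$, $\fk=\g_{\bar0}$}
The terms in the first decomposition of $P(\p)$ above are now indexed by $\lambda,\mu\subset(a^a)$. A term contains an $\fsl_a\oplus\fsl_a$-invariant, unique up to a scalar, exactly when there is an integer $k$ with
\[
\lambda_i-\mu_i=k=\lambda_i'-\mu_i'\qquad(1\le i\le a).
\]
The same $k$ occurs on both sides because $|\lambda|-|\mu|=ka$. The terms with $k=0$ give $P(\p)^{\widetilde K}$.

Let $k>0$. The first equation says that $\lambda'_j=a$ for $j\le k$ and $\mu'_j=\lambda'_{j+k}$. The second then gives $\lambda'_j=a-k\lfloor(j-1)/k\rfloor$ for $j\le a+k$. Since $\lambda'_{a+1}=0$, the integer $k$ divides $a$. Conversely, if $k$ divides $a$, these formulas define two self-conjugate staircases satisfying both equations, and $|\lambda|+|\mu|=a^2$. The case $k<0$ is symmetric. We obtain one invariant $\eta_k$ of degree $a^2$ for each positive or negative divisor $k$, which is Theorem B(2).

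\begin{remark}
The grading by $|\lambda|-|\mu|$ shows that $\phi_j\eta_k=0$, and that $\eta_k\eta_l=0$ for $l\ne-k$. Multiplication into the top degree is a perfect pairing on the invariants, so $\eta_k\eta_{-k}$ spans the top degree.
\end{remark}

\subsection{Case $\g=G_3$, $\fk=\osp(3|2)\oplus\fsl_2$}\label{sec:G3}
We use coordinates $\delta,\eps_1,\eps_2,\eps_3$ on $\h$ with $\sum\eps_i=0$, in which the odd roots are $\pm\delta$ and $\pm\delta\pm\eps_i$. Here $\fa=\ker\delta$ is a Cartan subalgebra of $G_2$, and there are no singular roots. Thus
\[
I_\theta(\fa^*)=\C[u,v],\qquad u=\eps_1^2+\eps_2^2+\eps_3^2,\quad v=(\eps_1\eps_2\eps_3)^2 .
\]
We have $\g^\fa=\fa\oplus\osp(1|2)$, $d=1$ and $P(\fc)^N=\C[u,v,\omega]/\langle\omega^2\rangle$. The invariants of $\osp(1|2)$ are the polynomials in its quadratic form. After rescaling $\omega$, the map $I(\h^*)=P(\g)^\g\to P(\fc)$ is therefore the substitution $\delta^2\mapsto\omega$. Put
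\begin{equation}\label{eq:G3}
Q=3\delta^2-2u,\qquad\Pi=\prod_{i=1}^3(\delta^2-\eps_i^2).
\end{equation}
The elements $Q$, $\Pi$ and $\delta^2\Pi$ of $I(\h^*)$ restrict to
\[
q_2=-2u+3\omega,\qquad q_6=-v+\tfrac14u^2\omega,\qquad q_8=-v\omega .
\]
They generate a copy of $\C[q_2,q_6,q_8]/\langle q_8^2\rangle$, which maps onto $\C[u,v]$ with kernel $v\omega\,\C[u,v]$.

It remains to show that $v$ divides $g$ whenever $F\in\cN$ and $F|_\fc=g\omega$. Let $\fb=\ker\eps_1$, so that $\g^\fb=\fb\oplus\osp(3|2)$. The involution induced on $\osp(3|2)$ has rank one and is not Iwasawa. It is thus of type (II), with $m=a=b=1$ and $n=0$. For $h\in\fb$, the polynomial $X\mapsto F(h+X)$ lies in the kernel of the Chevalley restriction map of this smaller pair. Its quadratic part restricts to $g(h)\omega$. By Section \ref{sec:classical} that kernel begins in degree $4$, so $g(h)=0$. Hence $\eps_1$ divides $g$, and $W$-invariance shows that $v$ divides $g$. This proves Theorem B(3) and Theorem A in this case.

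\subsection{Case $\g$ exceptional, $\fk=\g_{\bar0}$}\label{sec:exc}
Here $P(\p)^\fk=A$. We have $\g_{\bar0}=\g'\oplus\fsl_2$ and $\g_{\bar1}=M\otimes\C^2$. The exterior powers of $M$ are as follows, where simple $\g'$-modules are named by their dimensions.
\[
\begin{array}{c|c|c|c|c|c}
\g&\g'&M&\Ext^2M&\Ext^3M&\Ext^4M\\\hline
D(2,1,\tau)&\so_4&4&3+3'&4&1\\
G_3&G_2&7&7+14&1+7+27&1+7+27\\
F_4&\so_7&8&7+21&8+48&1+7+27+35
\end{array}
\]
Counting $\fsl_2$-weights, we see that $A$ vanishes in odd degrees and that
\[
\dim A_{2k}=\dim\Hom_{\g'}(\Ext^kM,\Ext^kM)-\dim\Hom_{\g'}(\Ext^{k-1}M,\Ext^{k+1}M).
\]
For $k=0,\dots,\dim M$, these dimensions are respectively
\[
(1,1,1,1,1),\qquad(1,1,1,2,2,1,1,1),\qquad(1,1,1,1,2,1,1,1,1).
\]
The Lefschetz decomposition of the exterior algebra with respect to $q_2=\omega$ is $\g_{\bar0}$-equivariant. For $D(2,1,\tau)$ the only primitive invariants are the constants. For $G_3$ there is one more, $q_6$, and $q_2q_6\ne0=q_2^2q_6$. For $F_4$ there is one more, $q_8$, and $q_2q_8=0$. Multiplication into the top degree is a perfect pairing on $A$. This forces $q_2q_6^2\ne0$ for $G_3$ and $q_8^2\ne0$ for $F_4$. After rescaling, $q_6^2=q_2^6$ and $q_8^2=q_2^8$ respectively. The algebras in Theorem B(4) thus map onto $A$, and they have the same dimensions $5$, $10$ and $10$. This completes the proofs of Theorems A and B.

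\section{Generators in the remaining Iwasawa family}\label{sec:generators}

We prove Theorem C. Let $\kappa=2$, $x_i=\eps_i^2$ and $y_j=\delta_j^2$. As recorded in \cite[Sec.~5.4]{RSS}, we have $I_1=\Lambda_{m,n}$ and
\[
I_2=\{f\in(\eps_1\cdots\eps_m)^{2b+1}\C[x,y]^{S_m\times S_n}:(2\partial_{\eps_i}+\partial_{\delta_j})f\in\langle\eps_i-\delta_j\rangle\text{ for all }i,j\}.
\]
The function $B=\eps_1\cdots\eps_m/(y_1\cdots y_n)$ satisfies $(2\partial_{\eps_i}+\partial_{\delta_j})B=0$ on $\eps_i=\delta_j$. Hence $I_2=B^{2b+1}\mathcal J$, where $\mathcal J$ is the ideal of elements of $\Lambda_{m,n}$ that are divisible, as polynomials, by $(y_1\cdots y_n)^{2b+1}$.

\begin{lemma}\label{lem:G}
The polynomial $G_\mu$ lies in $\mathcal J$. Its leading monomial is $y^\mu(x_1\cdots x_m)^n(y_1\cdots y_n)^{2b+1}$.
\end{lemma}

\begin{proof}
We have
\[
t^{2n-m}E(t)=\exp\Bigl(-\sum_{k\ge1}\varphi_{m,n}(p_k)\,t^{-k}/k\Bigr)=:\sum_{k\ge0}e_kt^{-k}.
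\]
Thus $e_k\in\Lambda_{m,n}$. Since $G_\mu$ is a polynomial in the $e_k$, it also lies in $\Lambda_{m,n}$.

By the residue theorem, $G_\mu$ is the sum of the iterated residues at $t_k=y_{w(k)}$, over all maps $w$ from $\{1,\dots,n\}$ to itself. The poles are double, so each residue involves one derivative in each variable. If $w(k)=w(l)$ for some $k\ne l$, the factor $(t_k-t_l)^4$ makes the residue zero. Relabelling the variables in the other terms, we get
\[
G_\mu=\partial_{t_1}\cdots\partial_{t_n}\left[\sum_{w\in S_n}t^{w\mu}\prod_{k<l}(t_k-t_l)^4\prod_k\frac{t_k^{2b+2}\prod_i(t_k-x_i)}{\prod_{l\ne k}(t_k-y_l)^2}\right]_{t=y}.
\]
The right side vanishes to order at least $2b+1$ at a generic point of $y_k=0$. So $G_\mu\in\mathcal J$.

The expression in brackets equals
\[
\pm(x_1\cdots x_m)^n\sum_{w\in S_n}t^{w\mu}\prod_kt_k^{2b+2+2(n-k)}y_k^{-2(n-k)}
\]
times a power series with constant term $1$. The variables of this series are the $t_k/x_i$ and, for $k<l$, the ratios $t_l/t_k$, $y_l/t_k$ and $t_l/y_k$. At $t=y$ each of them becomes a Laurent monomial lexicographically smaller than $1$. Hence the largest monomial in $G_\mu$ is the one asserted. Up to sign, its coefficient is the order of the stabilizer of $\mu$ in $S_n$ times $\prod_k(\mu_k+2b+2+2(n-k))$, which is nonzero.
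\end{proof}

\begin{proof}[Proof of Theorem C]
The leading monomial of a nonzero element of $\mathcal J$ is divisible by $(y_1\cdots y_n)^{2b+1}$. By Proposition \ref{prop:SV}, it has the form
\[
x^\nu y^\mu(x_1\cdots x_m)^n(y_1\cdots y_n)^{2b+1}
\]
for partitions $\nu$ and $\mu$. For $k\le m$, the leading monomial of $e_k$ is $x_1\cdots x_k$. By Lemma \ref{lem:G}, each monomial of the displayed form is the leading monomial of exactly one product $e_1^{r_1}\cdots e_m^{r_m}G_\mu$. These products are therefore a basis of $\mathcal J$. Finally, $e_1,\dots,e_m$ generate the same algebra as the first $m$ deformed Newton sums.
\end{proof}

\section{Surjectivity of the restriction from $\g$}

We prove Theorem D. For $\g\ne\psl(n|n)$, the generators found in Section \ref{sec:cases} for the cases (I)--(III) come from $P(\g)^\g$. So does the generator for $D(2,1,\tau)$ in (IV).

For Iwasawa involutions of $\g\ne\psl(n|n)$ we quote \cite[Sec.~5]{RSS}. It is shown there that $R_\theta$ is not surjective for $(F_4,\mathfrak{gosp}(2|4))$. It is also shown that $R_\theta$ is surjective for every other such pair, apart from \eqref{eq:family} and $(D(2,1,\tau),\osp(2|2)\oplus\so(2))$. We treat the remaining cases in turn.

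\subsection{Case $\g=G_3$ or $F_4$, $\fk=\g_{\bar0}$}\label{sec:excsurj}
We must show that the image of $R_\theta$ is larger than $\C[\omega]$ in degree $6$ for $G_3$, and in degree $8$ for $F_4$. We do this with central characters. Identify $\h$ with $\h^*$, and let $Q\in I(\h^*)$ be a nonzero multiple of the quadratic form. Put
\[
D_0=\prod(e^{\alpha/2}-e^{-\alpha/2}),\qquad D_1=\prod(e^{\alpha/2}+e^{-\alpha/2}),
\]
the products being taken over the positive even and the positive odd roots respectively.

\begin{lemma}\label{lem:test}
Let $f\in I(\h^*)$ be homogeneous of degree $2r$. Suppose that $R_\theta f\in\C\omega^r$ and that $A_{2j}=\C\omega^j$ for $j<r$. Then there is a polynomial $q$ of degree at most $r$ such that $f(\nu)=q(Q(\nu))$ whenever $e^\nu$ occurs in $D_0D_1$.
\end{lemma}

\begin{proof}
By the Harish-Chandra isomorphism \cite{Se1,G}, there are central elements $z,c\in U(\g)$, with symbols $f$ and $Q$, that act on the Verma module of highest weight $\nu-\rho$ by $f(\nu)$ and $Q(\nu)$. Let $Y=U(\g)/U(\g)\g_{\bar0}$. The associated graded space of $Y^{\g_{\bar0}}$ is $A$, and the map $z\mapsto z\cdot1$ induces $R_\theta$ on symbols. Subtracting multiples of $c^r,c^{r-1},\dots,1$ in turn, we find $q$ with $(z-q(c))\cdot1=0$. Then $z-q(c)$ annihilates $Y$.

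The character of $Y$ is $D_1^2$, and that of the Verma module above is $e^\nu D_1/D_0$. So the coefficients of $D_0D_1$ express $\ch Y$ in terms of Verma characters. The character of a simple module involves only Verma modules with its own central character. Hence, if $e^\nu$ occurs in $D_0D_1$, some composition factor of $Y$ has the central character of $\nu-\rho$. Evaluating $z-q(c)$ on this factor gives the claim.
\end{proof}

The appendix lists weights $\nu$ that occur in $D_0D_1$.

For $G_3$ take $f=\Pi$ and $Q$ from \eqref{eq:G3}, so that $r=3$. By the first table, $q$ would vanish at $-9$, $-81$ and $-225$, and it would be positive at both $-57$ and $-153$. This is impossible for a polynomial of degree at most three.

For $F_4$, with odd roots $\frac12(\pm\delta\pm\eps_1\pm\eps_2\pm\eps_3)$, take $r=4$ and
\begin{equation}\label{eq:F4}
Q=3(\eps_1^2+\eps_2^2+\eps_3^2)-\delta^2,\qquad f=\Pi=\prod_{\pm,\pm}\bigl(\delta^2-(\eps_1\pm\eps_2\pm\eps_3)^2\bigr).
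\end{equation}
By the second table, $q(t)=(t-24)(t-96)(t-216)\,l(t)$, where $\deg l\le1$ and
\[
l(-120)=-\tfrac{352}3,\qquad l(144)=-\tfrac{440}9,\qquad l(240)=-\tfrac83 .
\]
The two successive slopes are $\frac7{27}$ and $\frac{13}{27}$, a contradiction.

In both cases $R_\theta\Pi\notin\C\omega^r$. By Section \ref{sec:exc}, the map $R_\theta$ is surjective.

\subsection{Case $\g=\psl(U\oplus V)$, $\theta$ conjugation by $1_U\oplus(-1_V)$}
Here $U$ and $V$ are nonzero, and $\theta$ may or may not be Iwasawa. A quartic invariant of $\g$ pulls back to $c_1\str X^4+c_2(\str X^2)^2$ on $\fsl(U\oplus V)$. Its derivative along the identity is $4c_1\str X^3$, and this must vanish. So $c_1=0$ and $\dim P(\g)^\g_4=1$.

If $U$ and $V$ have total dimension at least $2$, then $(2)$ and $(1,1)$ lie in both hooks of Proposition \ref{prop:group}. Thus $\dim P(\p)_4^\fk\ge2$, and $R_\theta$ is not surjective. Otherwise $\theta$ is Iwasawa, $\dim\fa=1$ and $W=\{\pm1\}$. Then $P(\p)^\fk=\C[\phi_1]$, and $R_\theta$ is surjective.

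\subsection{Case $\g=\psl(2n|2n)$, $\fk=\osp(2n|2n)$}
This pair is Iwasawa, and we show that $R_\theta$ is surjective. For $n=1$ the algebra $P(\fa)^W$ is generated by the quadratic form. So let $n\ge2$, and put $m=2n$, $\kappa=2$ and $\varphi=\varphi_{m,n}$. Now $x_i$ and $y_j$ denote the entries of a diagonal self-adjoint matrix. The space $\fa$ is the quotient of the hyperplane $\tilde\fa=\{\varphi(p_1)=0\}$ by the scalar matrices. By Theorem A(2), the algebra $P(\p)^\fk$ embeds in the algebra $\tilde I$ of symmetric polynomials on $\tilde\fa$ that satisfy the derivative conditions of Section \ref{sec:SV}.

We first check that restriction identifies $\Lambda_{m,n}/\varphi(p_1)\Lambda_{m,n}$ with $\tilde I$, as stated in \cite[Sec.~5.1]{RSS}. The map is injective because the operators $2\partial_{x_i}+\partial_{y_j}$ kill $\varphi(p_1)$. To bound $\tilde I$, eliminate $x_1$. The elementary symmetric polynomial of degree $k\ge2$ in $x$ then has leading monomial $x_2^2x_3\cdots x_k$. So the leading monomial of $f\in\tilde I$ is $x_2^{2a_2}x_3^{a_3}\cdots x_m^{a_m}y^\mu$, where $a_2\ge\dots\ge a_m$ and $\mu$ is a partition. Also $f\in\Lambda_{m-1,n}$ in the remaining variables, so $a_m\ge\mu_1'$. Thus $(a_2,a_2,a_3,\dots,a_m,\mu_1',\mu_2',\dots)$ is a partition in $\cH(m|n)$ whose first two rows are equal. The number of such partitions of $r$ is $\dim(\Lambda_{m,n})_r-\dim(\Lambda_{m,n})_{r-1}$, which proves the claim.

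Define derivations $L_\pm$ of $\Lambda$ by $L_\pm p_k=kp_{k\pm1}$, with $p_0=0$. Since $m=2n$, the map $\varphi$ intertwines $L_-$ with $\sum\partial_{x_i}+\sum\partial_{y_j}$. It intertwines $L_+$ with $\sum x_i^2\partial_{x_i}+\sum y_j^2\partial_{y_j}$. Let $T$ be $\Lambda$ or $\ker\varphi$. On $T_r$ we have $L_-L_+=L_+L_-+2r$. The nonzero eigenvalues of $L_+L_-$ on $T_r$ are eigenvalues of $L_-L_+$ on $T_{r-1}$. By induction, the eigenvalues of $L_-L_+$ on $T_r$ are real and at least $2r$. Hence $L_-:T_{r+1}\to T_r$ is onto for $r\ge1$.

Let $f\in P(\p)^\fk$ have degree $r$, and choose $F\in\Lambda_r$ that restricts to $f$ on $\tilde\fa$. If $r\le2$, then $f$ is a polynomial in the quadratic form. Let $r\ge3$. Since $f$ is invariant under translation by scalar matrices,
\[
L_-F=p_1G+G',\qquad G\in\Lambda_{r-2},\quad G'\in(\ker\varphi)_{r-1}.
\]
Write $G=L_-G_1$ and $G'=L_-G_1'$, with $G_1'\in\ker\varphi$. Then $F-p_1G_1-G_1'$ is killed by $L_-$ and still restricts to $f$. Substituting $\str X^k$ for $p_k$ gives an invariant on $\fsl(2n|2n)$ that descends to $\g$. Its image under $R_\theta$ is $f$.

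\subsection{Case $\g=D(2,1,\tau)$, $\fk=\osp(2|2)\oplus\so(2)$}
The odd roots of $\g$ are $\pm\eps_1\pm\eps_2\pm\eps_3$, and we may take $\fa=\ker\eps_3$. The singular root $\alpha=\eps_1-\eps_2$ has $(\alpha,\alpha)=-(\eps_3,\eps_3)\ne0$. So the quadratic form $Q$ is nonzero on the line $\ker\alpha$, and $h_\alpha$ is transversal to this line.

Let $f\in I_\theta(\fa^*)\subset\C[\eps_1^2,\eps_2^2]$ be homogeneous. After subtracting a multiple of a power of $Q$, we may assume that $f$ vanishes on $\ker\alpha$. The derivative condition then shows that $\alpha^2$ divides $f$. Hence $f=(\eps_1^2-\eps_2^2)^2g(\eps_1^2,\eps_2^2)$. This is the restriction of
\[
g(\eps_1^2,\eps_2^2)\prod_{\pm,\pm}(\eps_1\pm\eps_2\pm\eps_3),
\]
which lies in $I(\h^*)$ by Section \ref{sec:sergeev}. So $R_\theta$ is surjective.

\subsection{Case $\g=\osp(2m|4n+2b)$, $\fk=\osp(m|2n)\oplus\osp(m|2n+2b)$}
The deformed Newton sums come from $P(\g)^\g$. Let $\bar\eps_i,\bar\delta_j$ be the standard coordinates on $\h$. By \cite[0.6.5]{Se1}, the elements of $I(\h^*)$ that are odd in $\bar\eps_1$ are multiples of
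\[
\bar\eps_1\cdots\bar\eps_m\prod_{i\le m,\ j\le 2n+b}(\bar\eps_i^2-\bar\delta_j^2)\in I(\h^*),
\]
which has degree $m(4n+2b+1)$. By Theorem C, the module $I_2$ begins in degree $m(2n+2b+1)$. So $R_\theta$ is not surjective for $n\ge1$, as observed in \cite{RSS}. For $n=0$ the displayed element restricts to $(\eps_1\cdots\eps_m)^{2b+1}$. This generates $I_2$ over $I_1$, so $R_\theta$ is surjective. The proof of Theorem D is complete.

\section{Appendix: central characters for $G_3$ and $F_4$}

We keep the notation of Sections \ref{sec:exc} and \ref{sec:excsurj}. Let $\gamma$ be the positive root of $\fsl_2$, and take as positive odd roots the $\gamma/2+\mu$, where $\mu$ runs over the weights of $M$. Then
\[
(e^{\gamma/2}-e^{-\gamma/2})D_1=\sum_ke^{(\frac12\dim M+1-k)\gamma/2}\bigl(\ch\Ext^kM-\ch\Ext^{k-2}M\bigr).
\]
Let $L$ be a simple $\g'$-module of highest weight $\lambda$ that occurs in $\Ext^kM$ but not in $\Ext^{k-2}M$. By the Weyl character formula, $e^\nu$ occurs in $D_0D_1$ for
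\[
\nu=\bigl(\tfrac12\dim M+1-k\bigr)\gamma/2+\lambda+\rho_{\g'}.
\]
The tables give the absolute values of the inner products of $\nu$ with $\delta$ and the $\eps_i$, together with the values of the polynomials \eqref{eq:G3} and \eqref{eq:F4}.

For $G_3$ we have $\gamma=2\delta$, $(\delta,\delta)=-2$ and $(\eps_i,\eps_i)=2$.
\[
\begin{array}{c|c||c|r|c}
k&L&(\delta;\eps_1,\eps_2,\eps_3)&Q&\Pi\\\hline\hline
1&7&(7;2,5,7)&-9&0\\
3&1&(3;1,4,5)&-57&896\\
2&7&(5;2,5,7)&-81&0\\
2&14&(5;1,7,8)&-153&22464\\
3&27&(3;3,6,9)&-225&0
\end{array}
\]

For $F_4$ we have $\gamma=\delta$, $(\delta,\delta)=-6$ and $(\eps_i,\eps_i)=2$.
\[
\begin{array}{c|c||c|r|c}
k&L&(\delta;\eps_1,\eps_2,\eps_3)&Q&\Pi\\\hline\hline
0&1&(15;5,3,1)&-120&144\cdot176\cdot216\cdot224\\
1&8&(12;6,4,2)&24&0\\
2&7&(9;7,3,1)&96&0\\
2&21&(9;7,5,1)&144&88\cdot40\cdot72\cdot80\\
3&48&(6;8,4,2)&216&0\\
4&35&(3;7,5,3)&240&-216\cdot72\cdot16\cdot8
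\end{array}
\]

\end{document}
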